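\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
{\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Homeo}{\mathrm{Homeo}^{+}}

\begin{document}

\title[Surface braid groups acting on one-manifolds]{On circle actions of surface braid groups and orderings of non-orientable surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every closed aspherical surface $M$ and every $n\geq 33$, each orientation-preserving action of the braid group $B_{n}(M)$ on the circle has abelian image. If $M$ is non-orientable, we prove that $B_{n}(M)$ is not left-orderable as soon as $n\geq 5$. This answers a question of Gonz\'alez-Meneses for these groups. Both results come from a local comparison of half twists. It resembles the comparison of positive braids in a Thurston-type ordering, but it is valid for an arbitrary action.
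\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected surface and let $P$ be a set of $n$ interior points of $M$. The \emph{surface braid group} $B_{n}(M)$ is the fundamental group, based at $P$, of the space of $n$-point subsets of $M$. For the disc it is Artin's braid group $B_{n}$. A countable group is \emph{left-orderable} if and only if it embeds in $\Homeo(\R)$, and it is \emph{circularly orderable} if and only if it embeds in $\Homeo(S^{1})$. The first property implies the second.

Dehornoy \cite{d} discovered that $B_{n}$ is left-orderable. Rourke and Wiest \cite{rw} extended this to the mapping class groups of compact surfaces with non-empty boundary, hence to the braid groups of such surfaces. Short and Wiest \cite{sw} studied the related family of Thurston-type orderings. In these constructions one follows an arc which starts on the boundary, and compares its images under two braids at the point where they first diverge.

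On a closed surface such an arc has nowhere to start. Assume that $M$ is closed and $\chi(M)\leq 0$, so that $B_{n}(M)$ is torsion-free. The pure braid group of $M$ is bi-orderable if $M$ is orientable \cite{gm1}, and left-orderable if $M$ is non-orientable \cite{row}. Gonz\'alez-Meneses \cite{gm1} raised the question whether the full group $B_{n}(M)$ is left-orderable, and it is recorded as open in the survey \cite{gj}.

Our first theorem gives a negative answer for non-orientable surfaces.

\begin{thm}
\label{thm:line}
Let $M$ be a closed non-orientable surface with $\chi(M)\leq 0$, and let $n\geq 5$. Then every homomorphism $B_{n}(M)\rightarrow \Homeo(\R)$ factors through $H_{1}(M;\Z)$. In particular, $B_{n}(M)$ is not left-orderable.
\end{thm}

It is harder to exclude actions on the circle, since the mapping class group of a closed hyperbolic surface with one marked point does act faithfully there. We show that no action of this kind survives when many points are permuted. The number of points we need does not depend on the genus.

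\begin{thm}
\label{thm:circle}
Let $M$ be a closed surface with $\chi(M)\leq 0$, orientable or not, and let $n\geq 33$. Then every homomorphism $B_{n}(M)\rightarrow\Homeo(S^{1})$ has abelian image.
\end{thm}

Together with \cite{rw}, this shows that the boundary is exactly what is needed.

\begin{cor}
Let $M$ be a compact connected surface other than $S^{2}$ and $\R P^{2}$, and let $n\geq 33$. Then $B_{n}(M)$ is circularly orderable if and only if $\partial M\neq\emptyset$.
\end{cor}

The method has some resemblance to Ito's description of finite Thurston-type orderings \cite{i}. Ito compares positive braids through the way alternating blocks, such as $\sigma_{1}\sigma_{2}^{2}\sigma_{1}$, move a single arc. The rest of a word is controlled by Property $S$, which says that inserting a positive generator increases a braid, and by the fact that a factor in a parabolic subgroup is dominated by powers of the full twist of that subgroup.

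An arbitrary action comes with no curve diagram and need not have Property $S$, so the theorems of \cite{i} do not apply. Our comparison is local. Instead of an arc, we use a maximal interval $I$ on which a half twist $e$ has no fixed point. At an endpoint of $I$, the half twists $f$ adjacent to $e$ turn out to move in the same direction as $e$, and the half twists disjoint from $e$ do not move at all. This lets us compare the images of $I$ under the blocks $fe^{2}f$. They vary monotonically as $f$ turns around $e$. In a closed surface $f$ can make a complete turn, and this gives a contradiction.

The closest earlier results on actions are the rigidity theorems of Mann and Wolff \cite{mw} for once-marked mapping class groups, and of Ba, Clay and Ghaswala \cite{bcg} for $B_{n}$ and for mapping class groups of low genus. The use of overlapping supports is a standard tool for groups acting on the line, see \cite{dnr}. The triangle relation below is taken from \cite{se,bkl}, and the passage from $\sigma_{i}$ to $\sigma_{i}\sigma_{j}^{-1}$ in Section 5 goes back to Gorin and Lin \cite{gl}.

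The paper is organized as follows. Section 2 collects facts on half twists and on homeomorphisms of the line. In Section 3 we construct a finite family of arcs, each of which is surrounded by other arcs of the family. Section 4 contains the comparison argument and the proof of Theorem \ref{thm:line}. Theorem \ref{thm:circle} is proved in Section 5.

We do not decide whether $B_{n}(M)$ is left-orderable for non-orientable $M$ and $2\leq n\leq 4$. We do not expect the bound $33$ to be optimal.

\section{Half twists and homeomorphisms of the line}

\subsection{Half twists}

From now on $M$ is a closed connected surface with $\chi(M)\leq 0$, and $n\geq 5$. An \emph{arc} is an embedded path in $M$ which joins two distinct points of $P$ and contains no other point of $P$. A \emph{signed arc} is an arc together with an orientation of a disc neighbourhood of it. If $M$ is orientable, we fix an orientation of $M$ and allow only this sign. If $M$ is non-orientable, we allow both signs.

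A signed arc $x$ defines a half twist $\sigma_{x}\in B_{n}(M)$. Changing the sign replaces $\sigma_{x}$ by its inverse. With the appropriate convention for the sense of the twist, the following relations hold \cite{se,bkl}.

\begin{itemize}
\item[(H1)] If $x$ and $y$ are disjoint, then $\sigma_{x}\sigma_{y}=\sigma_{y}\sigma_{x}$.
\item[(H2)] If $x$ and $y$ meet only in one common endpoint, and their signs agree there, then $\sigma_{x}\sigma_{y}\sigma_{x}=\sigma_{y}\sigma_{x}\sigma_{y}$.
\item[(H3)] Let $x,y,z$ be the sides, in counterclockwise order, of an oriented embedded triangle which meets $P$ only in its three vertices. If they are signed by the orientation of the triangle, then $\sigma_{x}\sigma_{y}=\sigma_{y}\sigma_{z}=\sigma_{z}\sigma_{x}$.
\end{itemize}

Any signed arc can be moved to any other by an isotopy of $M$ which takes $P$ back to $P$. Hence all the $\sigma_{x}$ are conjugate. In particular, if $M$ is non-orientable, a half twist is conjugate to its inverse.

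We also use two consequences of the standard presentations \cite{gm2}. First, $B_{n}(M)$ is generated by the Artin generators $\sigma_{1},\ldots,\sigma_{n-1}$ of a disc containing $P$, together with elements which commute with $\sigma_{2}$. Second, its quotient by the normal closure of a half twist is $H_{1}(M;\Z)$.

\subsection{Components}

A \emph{component} of $f\in\Homeo(\R)$ is a connected component of the open set $\{p\in\R \mid f(p)\neq p\}$. It is \emph{positive} if $f$ moves its points to the right, and \emph{negative} otherwise. An element $g\in\Homeo(\R)$ carries the components of $f$ to those of $gfg^{-1}$ and preserves their signs. Two intervals \emph{cross} if they meet and neither contains the other.

\begin{lem}
\label{lem:cross}
Let $f,g\in\Homeo(\R)$, and let $I$ be a component of $f$.
\begin{enumerate}
\item If $fg=gf$, then no component of $g$ crosses $I$.
\item Assume $fgf=gfg$. If a component $I'$ of $g$ crosses $I$, then $I$ and $I'$ have the same sign. If moreover they are positive and $I$ contains the left endpoint of $I'$, then $fg(I)=I'$.
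\item Assume $fgf=gfg$. If $g$ fixes a finite endpoint of $I$, then $I$ is a component of $g$, with the same sign.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), suppose that a component $I'$ of $g$ crosses $I$. By symmetry we may write $I=(l,r)$ and $I'=(l',r')$ with $l<l'<r<r'$. Replacing both $f$ and $g$ by their inverses if necessary, we may assume that $I$ is positive. Then $g(l')=l'$ and $f(l')\in(l',r)\subset I'$.

If $f$ and $g$ commute, then $g$ fixes $f(l')$. This is impossible, so (1) holds.

Assume $fgf=gfg$. Then $gf$ conjugates $g$ to $f$, so $gf(l')$ is a fixed point of $f$. It lies in $I'$, hence $gf(l')\geq r>f(l')$. Thus $I'$ is positive. Moreover $fg(I)$ is a component of $g$ containing $fg(l')=f(l')$, so it equals $I'$. This proves (2).

For (3), let $r$ be the endpoint in question. The element $d=fgf$ fixes $r$ and exchanges $f$ and $g$ by conjugation. So $d^{2}(I)$ is a component of $f$ with endpoint $r$, on the same side of $r$ as $I$. Therefore $d^{2}(I)=I$. Since $d$ is increasing, $d(I)=I$, and $d(I)$ is a component of $g$ with the same sign.
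\end{proof}

\subsection{Maximal components}

Let $\G$ be a finite subset of $\Homeo(\R)$. A component of an element of $\G$ is \emph{maximal} if it is not properly contained in a component of any element of $\G$. Each point lies in only finitely many such components. So a maximal component exists unless all the elements of $\G$ are trivial.

\begin{lem}
\label{lem:max}
Let $I$ be a maximal component, belonging to $f\in\G$.
\begin{enumerate}
\item If $g\in\G$ moves a finite endpoint $r$ of $I$, then the component of $g$ containing $r$ crosses $I$.
\item If $g\in\G$ commutes with $f$, then $g$ fixes the finite endpoints of $I$.
\item If $f=gg'$ with commuting $g,g'\in\G$, then $I$ is a component of $g$ or of $g'$.
\end{enumerate}
\end{lem}

\begin{proof}
The component in (1) meets $I$ and is not contained in $I$. By maximality it does not contain $I$. This proves (1), and (2) follows from Lemma \ref{lem:cross} (1).

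In (3), both $g$ and $g'$ preserve $I$ by (2). Suppose that both have fixed points in $I$, and let $p\in I$ be fixed by $g$. Then $p$ lies in a component of $g'$ which has an endpoint in $I$. This component is preserved by $g$, so that endpoint is fixed by $g$ and $g'$. Hence it is fixed by $f$, a contradiction.
\end{proof}

\section{Quadrangulations and the family of arcs}

To use maximal components we need a finite family of arcs, and every member must be surrounded by other members. The edges of a simplicial triangulation would do, but then $n$ would have to grow with the genus. We use quadrangulations with multiple edges instead.

\subsection{Definitions}

\begin{defn}
A \emph{quadrangulation} is a cell decomposition of $M$ with vertex set $P$ in which every face is a quadrilateral with four distinct vertices. Its edges are called \emph{sides}. It is \emph{admissible} if any two faces which share a pair of opposite sides have the same cyclic order of vertices, up to reversal.
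\end{defn}

Let $s$ be a side, and let $Q,Q'$ be its two faces. Take a vertex $p$ of $Q$ and a vertex $p'$ of $Q'$, neither on $s$, with $p\neq p'$. The arc which runs from $p$ through $Q$, crosses $s$, and runs through $Q'$ to $p'$ is called a \emph{bridge across $s$}. We denote by $\F$ the finite set of all sides, diagonals of faces, and bridges, each taken up to isotopy.

Triangulations below have vertex set $P$ and may have multiple edges.

\begin{lem}
\label{lem:adapted}
Fix an admissible quadrangulation, and let $e\in\F$ have endpoints $a$ and $b$. There is a triangulation $\T_{e}$ of $M$, with all edges in $\F$, such that:
\begin{enumerate}
\item every triangle has three distinct vertices;
\item $e$ is an edge, and it is the only edge joining $a$ to $b$;
\item every side with exactly one endpoint in $\{a,b\}$ is an edge;
\item every bridge in $\T_{e}$ other than $e$ crosses a side joining $a$ to $b$.
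\end{enumerate}
\end{lem}

\begin{proof}
Call a side \emph{parallel} if it joins $a$ to $b$ and is different from $e$. A face has at most one side joining $a$ to $b$, and if it has one, then neither of its diagonals joins $a$ to $b$.

We choose a diagonal in each face and then flip some sides. Given a side $s$ of a face, choosing a diagonal of that face amounts to choosing the \emph{apex} of $s$, that is, the third vertex of the triangle on $s$. Both vertices off $s$ are available. If the two apexes of $s$ are different, then flipping $s$ replaces it by a bridge across $s$.

First let $e$ be a side or a diagonal. For each parallel side, choose the diagonals of its two faces so that its apexes are different. In each remaining face choose $e$ if $e$ is a diagonal of that face, and otherwise choose a diagonal which does not join $a$ to $b$. Then flip all the parallel sides.

Now let $e$ be a bridge across $s$, from $a\in Q$ to $b\in Q'$. In $Q$ and $Q'$ choose the diagonals issuing from $a$ and from $b$ respectively, so that $e$ is the flip of $s$. A parallel side of $Q$ or $Q'$ is opposite to $s$, and its apex in that face is now prescribed. Its other apex can still be chosen to be different, unless the side belongs to both $Q$ and $Q'$. In that case, by admissibility, both faces have the cyclic order $(c,d,a,b)$, where $c$ and $d$ are the endpoints of $s$. The chosen diagonals are then $ac$ and $bd$, so the two apexes are $c$ and $d$, which are again different. Choose the other diagonals as before, and flip $s$ and all the parallel sides.

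In both cases the flips take place in pairs of triangles with disjoint interiors, and (1)--(4) follow from the construction.
\end{proof}

We fix such a triangulation $\T_{e}$ for each $e\in\F$.

\begin{defn}
A \emph{spoke} of $e$ is an edge of $\T_{e}$, other than $e$, with an endpoint in $\{a,b\}$. A \emph{rim edge} of $e$ is the edge opposite to $a$ or $b$ in a triangle of $\T_{e}$ which contains that vertex and does not contain $e$. We denote by $\E(e)$ the set of edges of $\T_{e}$ which meet a spoke.
\end{defn}

By Lemma \ref{lem:adapted} (2), a spoke meets $e$ in exactly one point, and a rim edge is disjoint from $e$. The set $\E(e)$ contains $e$, the spokes and the rim edges. A sign of $e$ induces an orientation of every triangle at $a$ or $b$, and a sign of every spoke. We always give the spokes these signs.

\subsection{Examples}

\begin{exam}[Even Euler characteristic]
\label{exam:even}
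Let $m\geq 4$ be even, and take copies $Q_{0},\ldots,Q_{m-1}$ of a square with vertices $(1,2,3,4)$. Consider the involutions
\[
A=(0\;1)(2\;3)\cdots(m-2\;\,m-1),\qquad B=(1\;2)(3\;4)\cdots(m-1\;\,0),
\]
and $C=(0\;1)B(0\;1)$. Preserving the labels, glue the sides $12$ in pairs according to $A$, the sides $23$ according to $B$, the sides $34$ according to $A$, and the sides $41$ according to either $B$ or $C$.

The groups $\langle A,B\rangle$ and $\langle A,C\rangle$ are transitive. So we obtain a closed connected surface with four vertices and Euler characteristic $4-m$. It is orientable if and only if the gluing graph is bipartite. This is the case if we use $B$ for the sides $41$. It is not the case if we use $C$, since $Q_{0},Q_{1},Q_{2}$ are then pairwise adjacent. All faces have the same cyclic order, so the quadrangulation is admissible.
\end{exam}

\begin{exam}[Odd Euler characteristic]
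\label{exam:odd}
The complete graph on $\{1,2,3,4\}$ embeds in $\R P^{2}$ with faces $(1,2,3,4)$, $(1,2,4,3)$ and $(1,3,2,4)$. Remove the first face. Divide the second into $(1,2,4,5)$ and $(1,5,4,3)$ by a new vertex $5$. We get a M\"obius band with boundary $(1,2,3,4)$. In the non-orientable surface of Example \ref{exam:even}, replace $Q_{0}$ by this band. The result has five vertices and Euler characteristic $3-m$.

Two faces which share opposite sides have the same set of vertices. So this cannot happen for a face containing $5$. The face $(1,3,2,4)$ meets the faces containing $5$ along $13$ and $24$, and it meets the two different faces $Q_{m-1}$ and $Q_{2}$ along $23$ and $41$. Hence the quadrangulation is admissible.
\end{exam}

\begin{lem}
\label{lem:exist}
If $\chi(M)\leq 0$ and $n\geq 5$, then $M$ has an admissible quadrangulation with $n$ vertices.
\end{lem}

\begin{proof}
The two examples cover all these surfaces, with at most five vertices. To add a vertex, place it in a face and join it to two opposite corners. Each of the two new faces has a vertex set which no other face has, so admissibility is preserved.
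\end{proof}

\section{Comparison of half twists}

\subsection{Turning around an arc}

The next proposition is the main step of the paper. It is stated for any homeomorphisms which satisfy the relations of half twists, because in Section 5 they will not come from an action of $B_{n}(M)$ on the line.

\begin{prop}
\label{prop:main}
Fix an admissible quadrangulation with $n\geq 5$ vertices, and a signed arc $e$ of $\F$. Suppose that an element $t_{x}\in\Homeo(\R)$ is assigned to each signed arc $x$ of $\E(e)$, so that the relations \textup{(H1)}, \textup{(H2)} and \textup{(H3)} hold with $t_{x}$ in place of $\sigma_{x}$. Let $I\neq\R$ be a component of $t_{e}$ which is maximal for the set of all $t_{x}$. Then for every spoke $f$ of $e$, the interval $I$ is a component of $t_{f}$, with the same sign.
\end{prop}

\begin{proof}
We write $x$ for $t_{x}$. Reflecting the line if necessary, we may assume that the right endpoint $r$ of $I$ is finite. We may also assume that $I$ is positive. Indeed, inverting all the $t_{x}$ only replaces ``counterclockwise'' by ``clockwise'' in (H3), and then we make the same replacement below.

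List the spokes in the counterclockwise cyclic order in which they leave a disc neighbourhood of $e$. Two consecutive spokes $f,f'$ are sides of a triangle. Its third side is either $e$ or a rim edge $h$, which we sign by the orientation of that triangle. By (H3) we have
\begin{equation}
\label{eqn:conj}
f'=efe^{-1} \quad\text{in the first case,}\qquad f=hf'h^{-1}\quad\text{in the second.}
\end{equation}
Rim edges exist, since otherwise $\T_{e}$ would have only three vertices. They commute with $e$, so by Lemma \ref{lem:max} (2) they fix $r$ and preserve $I$.

By (\ref{eqn:conj}), if one spoke fixes $r$, then all the spokes do. In that case the proposition follows from Lemma \ref{lem:cross} (3). So we assume that every spoke moves $r$, and we derive a contradiction.

\medskip
\emph{Step 1: positivity of the spokes.}
For a spoke $f$, let $I_{f}$ be the component of $f$ containing $r$. By Lemma \ref{lem:max} (1) it crosses $I$. By Lemma \ref{lem:cross} (2) it is positive, and
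\begin{equation}
\label{eqn:If}
I_{f}=ef(I).
\end{equation}
Put
\[
J_{f}=fe^{2}f(I)=fe(I_{f}).
\]
The block $fe^{2}f$ commutes with $e$, so $J_{f}$ is a component of $e$. The components of $e$ are disjoint intervals, and we order them from left to right.

Let $f,f'$ be consecutive spokes. By (\ref{eqn:conj}), if the third side of their triangle is $e$, then $J_{f'}=e(J_{f})=J_{f}$. If it is a rim edge $h$, then $J_{f}=h(J_{f'})$.

\medskip
\emph{Step 2: monotonicity.}
Consider the second case, and write $g=f'$. We claim that $h(J_{g})\geq J_{g}$, and that equality forces $I$ to be a component of $h$.

Let $l'\in I$ be the left endpoint of $I_{g}$. Since $h$ fixes the point $r\in I_{g}$, the interval $I_{g}$ is not a component of $h$. By Lemma \ref{lem:cross} (3), $h$ moves $l'$. Let $K$ be the component of $h$ containing $l'$. As $h$ preserves $I$, we have $K\subset I$. So $K$ contains $l'$ but not $r$, and it crosses $I_{g}$. By Lemma \ref{lem:cross} (2), $K$ is positive and
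\begin{equation}
\label{eqn:K}
I_{g}=hg(K).
\end{equation}
Put $u=gehg=gheg$. From (\ref{eqn:If}) and (\ref{eqn:K}) we get
\[
u(I)=gh(I_{g}),\qquad u(K)=ge(I_{g})=J_{g}.
\]
Since $gh$ conjugates $g$ to $h$, the interval $u(I)$ is a positive component of $h$. It contains $u(K)=J_{g}$. So $h$ moves every point of $J_{g}$ to the right. As $h(J_{g})$ is a component of $e$, we obtain $h(J_{g})\geq J_{g}$. If equality holds, then $J_{g}$ has no endpoint inside $u(I)$. Hence $u(K)=u(I)$ and $K=I$. This proves the claim.

Thus $J_{f}\geq J_{f'}$ for all consecutive spokes $f,f'$. The spokes form a cycle, so all these inequalities are equalities. We conclude that $I$ is a component of every rim edge.

\medskip
\emph{Step 3: the fifth point.}
Take a rim edge $h$, with endpoints $c$ and $d$. There are spokes ending at $c$ and at $d$. Every spoke has a component which crosses $I$. So by Lemma \ref{lem:cross} (1), no spoke is disjoint from $h$. That is, every spoke ends at $c$ or at $d$.

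Since $n\geq 5$, some edge $k$ of $\T_{e}$ joins $\{a,b,c,d\}$ to a fifth vertex. It is not a spoke, so we may assume that it starts at $c$. Then $k\in\E(e)$, and we sign it to agree with $h$ at $c$. It is disjoint from $e$, so it fixes $r$ by Lemma \ref{lem:max} (2). It satisfies the braid relation with $h$, so $I$ is a component of $k$ by Lemma \ref{lem:cross} (3). But $k$ is disjoint from a spoke $f$ ending at $d$, and $I_{f}$ crosses $I$. This contradicts Lemma \ref{lem:cross} (1).
\end{proof}

\begin{rem}
The fifth point is needed. There is a homomorphism $B_{4}(S^{2})\rightarrow PSL_{2}(\Z)$ which sends the half twists along opposite edges of a tetrahedron to the same parabolic element. The lifts with fixed points of these three parabolic elements to the line satisfy (H1)--(H3). All their components are maximal, and no component is shared by two of them.
\end{rem}

\subsection{Proof of Theorem \ref{thm:line}}

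\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $\rho:B_{n}(M)\rightarrow\Homeo(\R)$ be a homomorphism. We have to show that $\rho$ kills the half twists. Suppose that it does not. Choose an admissible quadrangulation by Lemma \ref{lem:exist}, and put $t_{x}=\rho(\sigma_{x})$ for each signed arc $x$ of $\F$. Let $I$ be a maximal component for this finite set, belonging to $t_{e}$. Since $t_{e}$ is conjugate to its inverse in $\Homeo(\R)$, we have $I\neq\R$.

Take a face containing an endpoint of $e$. One of its two sides at that point is a spoke of $e$, by Lemma \ref{lem:adapted} (3). So by Proposition \ref{prop:main}, $I$ is a component of the half twist along this side. Two adjacent sides of a face are spokes of each other. Applying the proposition repeatedly, we find that $I$ is a component of the half twist along every side.

Each side $x$ therefore has exactly one sign for which $I$ is a positive component of $t_{x}$. By Proposition \ref{prop:main}, these signs agree at every corner of every face. They define an orientation of each face which is compatible with the signs of its four sides. Hence $M$ is orientable, a contradiction.

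A half twist induces a transposition of $P$, so it is non-trivial. Thus $\rho$ is not injective, and $B_{n}(M)$ is not left-orderable.
\end{proof}

\section{Actions on the circle}

A half twist may act on the circle without fixed points, and then Proposition \ref{prop:main} says nothing about its lifts. We get around this by dividing it by a half twist along a distant arc. Throughout this section $n\geq 33$, and $\rho:B_{n}(M)\rightarrow\Homeo(S^{1})$ is a homomorphism. For the facts on rotation numbers used below, see \cite{gh}.

\subsection{Quotients of half twists}

An element of $\Homeo(S^{1})$ with a fixed point has a unique lift to $\R$ with a fixed point, which we call its \emph{canonical lift}. The components of a canonical lift are bounded. Taking canonical lifts is compatible with inversion and with conjugation. It is also compatible with products of commuting elements with fixed points, since the translation number is additive on abelian groups.

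Let $x$ and $y$ be disjoint signed arcs. The elements $\rho(\sigma_{x})$ and $\rho(\sigma_{y})$ commute and are conjugate. So $\rho(\sigma_{x}\sigma_{y}^{-1})$ has rotation number zero, and hence a fixed point. We denote its canonical lift by $t(x,y)$. Then $t(y,x)=t(x,y)^{-1}$. For pairwise disjoint $x,y,y'$ we have
\begin{equation}
\label{eqn:cocycle}
t(x,y)=t(x,y')\,t(y',y),
\end{equation}
and the two factors commute.

For fixed $y$, the elements $\sigma_{x}\sigma_{y}^{-1}$ with $x$ disjoint from $y$ satisfy (H1)--(H3). Each of these relations says that one such element is the conjugate of another by a word in such elements. Therefore the lifts $t(x,y)$ satisfy (H1)--(H3) as well.

We now choose the quadrangulation. Start from an admissible one with $n-28\geq 5$ vertices, and give all its vertices \emph{level} $0$. Inside one face draw seven nested squares, whose vertices have levels $1,2,\ldots,7$ from the outside to the inside. Join corresponding vertices of consecutive levels. Each new face shares at most one side with any other face, so we obtain an admissible quadrangulation with $n$ vertices. The levels of the vertices of a face differ by at most $1$. Hence the levels of the endpoints of an arc of $\F$ differ by at most $2$.

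Let $\beta_{0}$ be a side of level $0$, and let $\beta_{7}$ be a side of the innermost square. We say that $x\in\F$ is \emph{far from $\beta_{0}$} if both its endpoints have level at least $3$. We say that it is \emph{far from $\beta_{7}$} if both have level at most $4$. Every arc of $\F$ is far from at least one of the two, and each of $\beta_{0},\beta_{7}$ is far from the other.

\begin{lem}
\label{lem:far}
If $x$ is far from $\beta_{i}$, then every edge of $\E(x)$ is disjoint from $\beta_{i}$.
\end{lem}

\begin{proof}
Let $a,b$ be the endpoints of $x$. By Lemma \ref{lem:adapted} (4), a bridge of $\T_{x}$ other than $x$ is not a spoke, and it lies in two faces which contain $a$. So a spoke is a side or a diagonal, and its other endpoint has level within $1$ of the level of $a$ or $b$. It follows that the endpoints of all the edges of $\E(x)$ have levels within $2$ of the level of $a$ or $b$. The same holds for the endpoints of the sides crossed by bridges of $\E(x)$. These levels are different from $i$.
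\end{proof}

Let $\G$ be the finite set of all $t(x,y)$, where $y$ is $\beta_{0}$ or $\beta_{7}$ with any allowed sign, and $x$ is a signed arc of $\F$ disjoint from $y$.

\begin{prop}
\label{prop:trivial}
All the elements of $\G$ are trivial.
\end{prop}

\begin{proof}
Suppose not, and let $I$ be a maximal component for $\G$. It is bounded. Call a pair $(x,y)$ as above \emph{active} if $I$ is a component of $t(x,y)$.

There is an active pair $(x,y)$ with $x$ far from $y$. Indeed, take any active pair $(x,y)$, and suppose that $x$ is not far from $y$. Let $y'$ be the other one of $\beta_{0},\beta_{7}$, with any allowed sign. Then $x$ is far from $y'$. By (\ref{eqn:cocycle}) and Lemma \ref{lem:max} (3), one of $(x,y')$ and $(y',y)$ is active, and it has the required form.

By Lemma \ref{lem:far} and Proposition \ref{prop:main}, we have the following rule.
\begin{quote}
If $(x,y)$ is active and $x$ is far from $y$, then $(f,y)$ is active for every spoke $f$ of $x$.
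\end{quote}
Let $M_{0}$ be the union of the faces whose vertices all have level at least $3$. Let $M_{7}$ be the union of the faces whose vertices all have level at most $4$. Then $M_{0}$ is a disc, and $M_{7}$ is the complement of an open disc in $M$. Suppose that $(x,\beta_{i})$ is active and $x$ is far from $\beta_{i}$. Then some side in $M_{i}$ is a spoke of $x$, and all the sides in $M_{i}$ are far from $\beta_{i}$. As in the proof of Theorem \ref{thm:line}, the rule propagates from side to side through the faces of $M_{i}$, carrying the sign along. So $(f,\beta_{i})$ is active for every side $f$ in $M_{i}$, with each sign obtained by such transport.

If the active pair we found has $y=\beta_{0}$, it follows that $(\beta_{7},\beta_{0})$ is active for some sign of $\beta_{7}$. Then $(\beta_{0},\beta_{7})$ is active too. So in every case there is an active pair $(x,\beta_{7})$ with $x$ far from $\beta_{7}$. Fix this sign of $\beta_{7}$, and extend it to an orientation of the disc $M_{0}$. The surface $M_{7}$ is non-orientable if $M$ is. Hence $(f,\beta_{7})$ is active for every side $f$ in $M_{7}$, with every allowed sign.

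In particular $(\beta_{0},\beta_{7})$ is active for any allowed sign of $\beta_{0}$, and we fix one. Then $(\beta_{7},\beta_{0})$ is active. Propagating once more, $(f,\beta_{0})$ is active for every side $f$ in $M_{0}$, signed by the orientation of $M_{0}$.

Choose an embedded path of sides $f_{1},\ldots,f_{5}$ in $M_{0}$, where $f_{1}$ is a side of the square of level $4$, the sides $f_{2},f_{3},f_{4}$ lead from level $4$ to level $7$, and $f_{5}=\beta_{7}$. The elements $t(f_{j},\beta_{0})$ satisfy the relations of the Artin generators of $B_{6}$, and they all preserve $I$. So the image $D$ of the Garside element of $B_{6}$ preserves $I$. Conjugation by $D$ exchanges the commuting elements $t(f_{1},\beta_{0})$ and $t(\beta_{7},\beta_{0})$. Hence it takes
\[
t(f_{1},\beta_{7})=t(f_{1},\beta_{0})\,t(\beta_{7},\beta_{0})^{-1}
\]
to its inverse. But $f_{1}$ lies in $M_{7}$, so $I$ is a component of $t(f_{1},\beta_{7})$. Since $D(I)=I$, the interval $I$ has the same sign for this element and for its inverse. This is absurd.
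\end{proof}

\subsection{Proof of Theorem \ref{thm:circle}}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Take two adjacent sides of a face of level $0$, with signs which agree at their common corner. By Proposition \ref{prop:trivial}, their half twists both have image $\rho(\sigma_{\beta_{7}})$. We may choose the Artin generators of a disc containing $P$ so that these half twists are $\sigma_{1}$ and $\sigma_{2}$.

If $\rho(\sigma_{i-1})=\rho(\sigma_{i})$, then $\rho(\sigma_{i+1})$ both commutes and satisfies the braid relation with $\rho(\sigma_{i})$, so the two are equal. Hence all the $\rho(\sigma_{i})$ are equal to one element $z$. The remaining generators of $B_{n}(M)$ commute with $\sigma_{2}$. So $z$ is central in $G=\rho(B_{n}(M))$, and every half twist $\sigma_{x}$ has image $z$. The group $G/\langle z\rangle$ is a quotient of $H_{1}(M;\Z)$. Thus $G$ is nilpotent and $[G,G]\subset\langle z\rangle$.

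Next we show that $z$ has finite order. If $M$ is non-orientable, then $z=z^{-1}$. If $M$ is orientable of genus $g$, take a simple branched covering $M\rightarrow S^{2}$ of degree $n$ which has $P$ as a regular fibre. It has $2n+2g-2$ branch points. The regular fibres define a homomorphism from the fundamental group of the complement of the branch points to $B_{n}(M)$. It sends the standard generators, whose product is trivial, to half twists of the same sense. Hence $z^{2n+2g-2}=1$.

Since $G$ is nilpotent, it preserves a probability measure on $S^{1}$, so the rotation number is a homomorphism on $G$. An element of $[G,G]$ therefore has rotation number zero and finite order. Such an element of $\Homeo(S^{1})$ is trivial. Hence $G$ is abelian.
\end{proof}

Both theorems depend on all the points being permuted. The braids which return one chosen point $p$ to itself form a subgroup of index $n$ in $B_{n}(M)$. This subgroup is an extension of $\pi_{1}(M)$ by $B_{n-1}(M\setminus\{p\})$, so it is left-orderable by \cite{rw,row}. The chosen point provides the starting place for arcs which the closed surface lacks.

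\end{document}
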